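# Noether–Lefschetz with base locus: normal threefolds, all characteristics, and a sharp criterion in $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the class group of the very general surface through a closed subscheme of a normal projective threefold, over an algebraically closed field of any characteristic. In $\mathbb P^3$ we remove the global generation hypothesis from the theorem of Brevik and Nollet. When that hypothesis holds and the characteristic is zero, we determine exactly when their conclusion is true. For normal threefolds we prove the isomorphism they predicted in 2016. For empty base locus, we remove the torsion ambiguity and the gap at degree 5 from a theorem of Ji.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $p\ge 0$, and $\ell\ne p$ is a prime. A closed subscheme $Z\subset\mathbb P^3$ is *superficial* if $\dim Z\le1$ and $Z$ has embedding dimension at most 2 outside a finite set.

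### 1.1. Previous results

Brevik and Nollet [BN1, Theorem 1.1], extending work of Lopez [L], proved the following over $\mathbb C$. Let $Z\subset \mathbb P^3$ be superficial, let $d\ge4$, and let $\mathcal I_Z(d-1)$ be globally generated. Suppose that $Z$ is reduced of embedding dimension at most 2, or that $H^0(\mathcal I_Z(d-2))\neq0$. Then the very general $S\in|\mathcal I_Z(d)|$ is normal, and $\operatorname{Cl}S$ is freely generated by $\mathcal O(1)$ and the integral curves $W_i\subset Z$. Their Theorem 4.5 replaces the two alternatives by the assumption that $Z$ lies on a normal surface of degree $d-1$ with finitely generated class group.

For other threefolds $X$, the best results I know are the following.

* For $X$ smooth over $\mathbb C$, Di Gennaro and Franco [DF] describe the Néron–Severi group of $S$. They assume that $\mathcal I_Z(d-1)$ is globally generated, that $S$ is smooth, and that its vanishing cohomology is not of type $(1,1)$.
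* For $X$ normal over $\mathbb C$, under the analogous superficiality and global generation hypotheses, Brevik and Nollet [BN2, Theorem 1.1] show that $\operatorname{Cl}X\oplus\bigoplus\mathbb ZW_i\to\operatorname{Cl}S$ is injective with finitely generated cokernel. They predict an isomorphism under stronger positivity [BN2, Remark 1.4], and prove it in cases where an adjoint sheaf is globally generated.
* For $Z=\emptyset$ in characteristic 0, Moishezon [Mo] treats smooth $X$. Ravindra and Srinivas [RS] treat normal $X$ when the adjoint sheaf is globally generated.
* For $Z=\emptyset$ in any characteristic, Deligne [D] treats complete intersections. Ji [Ji] proves for every normal $X\subset\mathbb P^n$ that $\operatorname{Cl}X\to\operatorname{Cl}S$ is injective with *torsion* cokernel when $d=4$ or $d\ge6$.

### 1.2. New results

We say that a property holds for the **very general** member of a linear system if all three of the following hold.

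1. It holds for the geometric generic member, with the ambient variety extended to the same field.
2. If $k$ is uncountable, it holds outside a countable union of proper closed subsets.
3. If $k\not\cong\overline{\mathbb F}_p$, it holds for a Zariski dense set of members defined over $k$. This includes $k=\overline{\mathbb Q}$.

**Theorem A.** *Let $Z\subset\mathbb P^3_k$ be a closed subscheme and $d\ge4$. Suppose that $Z$ lies on two distinct surfaces of degree $d-1$, one of which is normal and not a cone. Then the very general $S\in|\mathcal I_Z(d)|$ is normal, and $\operatorname{Cl}S$ is freely generated by $\mathcal O(1)$ and the integral curves in the base locus of $|\mathcal I_Z(d)|$.*

**Theorem B.** *Let $Z\subset\mathbb P^3_k$ be superficial, let $W_1,\dots,W_r$ be the integral curves in $Z$, and let $d\ge4$. Let $S\in|\mathcal I_Z(d)|$ be very general.*

1. *Suppose $p=0$ and $\mathcal I_Z(d-1)$ is globally generated. Then $S$ is normal, and $\operatorname{Cl}S$ is freely generated by $\mathcal O(1),W_1,\dots,W_r$ if and only if there is no point $x$ with $\mathcal I_Z\subset\mathfrak m_x^{d-1}$.*
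2. *In any characteristic, if $\mathcal I_Z(d-2)$ is globally generated, then $S$ is normal and $\operatorname{Cl}S$ is freely generated by $\mathcal O(1),W_1,\dots,W_r$.*

For an integral surface $T\subset\mathbb P^n$, let $g(T)$ be the geometric genus of a general hyperplane section. Put $q(T)=\frac12b_1(\widetilde T)$, where $\widetilde T$ is a resolution.

**Theorem C.** *Let $X\subset\mathbb P^n_k$ be a normal projective threefold and $Z\subset X$ a closed subscheme. Suppose that the base locus of $|\mathcal I_Z(d-1)|$ has dimension at most 1, and that*

$(*)$ *some member of $|\mathcal I_Z(d-1)|$ contains an integral surface $T$ with $g(T)>q(T)$.*

*Let $S\in|\mathcal I_Z(d)|$ be very general, with normalization $S^\nu$. Let $W_i$ be the integral curves in the base locus of $|\mathcal I_Z(d)|$, and let $C_j\subset S^\nu$ be the integral curves over them. Then $S$ is integral and there is an exact sequence*
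$$0\to\bigoplus_j\mathbb ZC_j\to\operatorname{Cl}S^\nu\to\operatorname{Cl}X\to0 .$$
*If for each $i$ some member of $|\mathcal I_Z(d)|$ is smooth at some point of $W_i$, then $S$ is regular in codimension one and*
$$\operatorname{Cl}X\oplus\bigoplus_i\mathbb ZW_i\xrightarrow{\ \sim\ }\operatorname{Cl}S .$$
*Condition $(*)$ holds if $H^0(\mathcal I_Z(d-4))\ne0$. It also holds if $H^0(\mathcal I_Z(d-3))\neq0$ and $\deg X>1$.*

Taking $Z=\emptyset$ gives the following.

**Corollary D.** *For every normal projective threefold $X\subset\mathbb P^n_k$ and very general $S\in|\mathcal O_X(d)|$, the map $\operatorname{Cl}X\to\operatorname{Cl}S$ is an isomorphism if $d\ge4$. The same holds for $d=3$ if $\deg X>1$, and for $d=2$ if $X$ has an integral hyperplane section with $g>q$.*

Theorem A contains Theorems 1.1 and 4.5 of [BN1]. It needs no global generation, no finite generation of a class group, and no restriction on the characteristic. Example 6.2 is a new case over $\mathbb C$ in which global generation does hold. Theorem C proves the prediction of [BN2], with no condition on the canonical class, and also covers non-normal $S$. I do not claim Theorem B(1) in positive characteristic, where Bertini's theorem can fail for $|\mathcal I_Z(d-1)|$.

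These results are deduced from one statement about possibly incomplete linear systems.

**Theorem E.** *Let $X\subset\mathbb P^n_k$ be a normal projective threefold, with homogeneous coordinates $x_i$. Let $\mathcal L$ be a line bundle and $V\subset H^0(X,\mathcal L)$ a linear system without fixed components. Put*
$$V'=\{F\in H^0(\mathcal L(-1)) : Fx_i\in V\text{ for all }i\},\qquad U=X_{\rm sm}\smallsetminus\operatorname{Bs}V'.$$
*Suppose some nonzero $F\in V'$ vanishes on an integral surface $T$ with $g(T)>q(T)$. Then for very general $S\in|V|$, the surface $S\cap U$ is smooth and irreducible, and restriction gives isomorphisms*
$$\mathcal O(U)^\times\cong\mathcal O(S\cap U)^\times,\qquad \operatorname{Pic}U\cong\operatorname{Pic}(S\cap U).$$

### 1.3. Method and credits

Section 3 shows that the cokernel on Picard groups is always torsion-free. For $p$-torsion we descend logarithmic forms using two generic hyperplanes, in the spirit of the line-pair arguments of Graber–Starr [GS] and Ji.

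Section 4 shows that the cokernel is torsion, by Lefschetz's monodromy argument. The irreducibility it requires, which Di Gennaro and Franco use for isolated singularities, comes here from Brylinski's Radon transform [Br]; compare Beilinson [Be]. In place of Hodge theory, we obtain a non-algebraic class from the union of $T$ and a hyperplane section. This is the degeneration of Griffiths–Harris [GH], Lopez and Brevik–Nollet.

Section 5 passes to members defined over $k$. Its use of specialization theorems follows Ji.

## 2. Results used

Cohomology is étale. Tate twists are omitted, since $k$ contains all roots of unity. Besides base change, purity and standard properties of Picard schemes [Kl], we use the following.

**(R1) Resolution** [CP; Hironaka for $p=0$]. A quasi-projective variety of dimension at most 3 has a projective resolution that is an isomorphism over its smooth locus.

**(R2) Bertini** [Jo, Théorème 6.3]. If $W$ is irreducible and $W\to\mathbb P^N$ has image of dimension at least 2, the preimage of the geometric generic hyperplane is irreducible. For an immersion, this preimage is smooth, or reduced, if $W$ is.

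**(R3) Perverse sheaves** [BBD, §§4.1, 5.4, 6.1–6.2]. If $W$ is affine and $\mathcal F\in{}^pD^{\ge0}(W)$, then $H^i_c(W,\mathcal F)=0$ for $i<0$. The proper direct image of the $\overline{\mathbb Q}_\ell$-intersection complex of a variety is a direct sum of shifted simple perverse sheaves. Consequently, for a surjection from a smooth projective variety, the cohomology of the geometric generic fibre is a semisimple Galois module, and its invariants come from the total space.

**(R4) Radon inversion** [Br; KW, IV.1]. Let $\mathbb P=\mathbb P^N$ with $N\geq 2$, let $\check{\mathbb P}$ be its dual, and let $p_1,p_2$ be the projections of the incidence variety. The functor $\mathcal R=Rp_{2*}p_1^*[N-1]$ commutes with Verdier duality. It preserves *constant* complexes, meaning those with constant cohomology sheaves. If $\check{\mathcal R}$ is the analogous functor in the other direction, then $\check{\mathcal R}\mathcal R\mathcal F\cong\mathcal F$ modulo constant complexes, and symmetrically.

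**(R5) Cartier's theorem** [GSz, §9.2]. If $p>0$, a rational 1-form has the form $dg/g$ if and only if it is closed and fixed by the Cartier operator.

**(R6) Specialization.** In a smooth projective family over a $k$-variety, specialization of Néron–Severi groups is injective with torsion-free cokernel, after inverting $p$ if $p>0$ [MP, Proposition 3.6]. If $k\not\cong\overline{\mathbb F}_p$, some fibre over a $k$-point has the same Picard number as the geometric generic fibre. The last statement is due to André [An] for $p=0$ (see also [MP]), and to Ambrosi [Am] and Christensen [Ch] for $p>0$.

## 3. Units, injectivity and torsion

In Sections 3–5, $U\subset\mathbb P=\mathbb P^N$ is a smooth irreducible locally closed threefold. By (R1), choose a smooth projective compactification $Y$ of $U$ such that the inclusion extends to $\pi:Y\to\mathbb P$. Then $\pi^{-1}(U)=U$. Let $A=\operatorname{Pic}^0(Y)_{\rm red}$.

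Let $K=k(\check{\mathbb P})$, and let $H$ be the generic hyperplane, taken over $\overline K$. Put
$$U_H=U_{\overline K}\cap H,\qquad Y_H=\pi^{-1}(H).$$
Then $U_H$ is a smooth irreducible surface, dense in the integral projective surface $Y_H$. If $p>0$, the surface $Y_H$ may be singular.

The first lemma is a case of Deligne's weak Lefschetz theorem for generic hyperplanes (see the appendix of [Ka]).

**Lemma 3.1.** *Let $j:W\hookrightarrow\mathbb P$ be smooth, irreducible and locally closed of dimension $n$. Then $H^i(W,\mathbb Z/\ell)\to H^i(W_H,\mathbb Z/\ell)$ is bijective for $i<n-1$ and injective for $i=n-1$.*

*Proof.* Put $\mathcal F=Rj_*\mathbb Z/\ell$. Then $\mathcal F[n]\in{}^pD^{\ge0}$, so $H^i_c(\mathbb P_{\overline K}\smallsetminus H,\mathcal F)=0$ for $i<n$. Up to a purely inseparable extension, $H\to\mathbb P$ is a limit of smooth morphisms. Smooth base change therefore gives $H^i(H,\mathcal F)=H^i(W_H,\mathbb Z/\ell)$. The long exact sequence of $(\mathbb P_{\overline K},H)$ finishes the proof. ∎

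By generic base change, the lemma also holds for a general hyperplane over $k$.

For a smooth irreducible variety $W$ over an algebraically closed field $\kappa$, and a prime $m$, put
$$\operatorname{Kum}_m(W)=\{f\in\kappa(W)^\times:\operatorname{div}f\in m\operatorname{Div}W\}/\kappa(W)^{\times m}.$$
There is an exact sequence
$$0\to\mathcal O(W)^\times/m\to\operatorname{Kum}_m(W)\to(\operatorname{Pic}W)[m]\to0.\tag{1}$$
For $m\ne p$ we have $\operatorname{Kum}_m(W)=H^1(W,\mu_m)$. For $m=p$, the map $f\mapsto df/f$ identifies $\operatorname{Kum}_p(W)$ with the group of regular 1-forms of the form $df/f$.

Suppose $W$ has a smooth projective compactification $\overline W$ with boundary divisors $D_j$. Then
$$0\to\mathcal O(W)^\times/\kappa^\times\to\bigoplus\mathbb ZD_j\to\operatorname{Pic}\overline W\to\operatorname{Pic}W\to0\tag{2}$$
is exact. Let $\kappa'\supset\kappa$ be algebraically closed. By (2), the units modulo constants form a lattice that is unchanged by passing to $\kappa'$. Also $\operatorname{Pic}W\to\operatorname{Pic}W_{\kappa'}$ is injective, and its cokernel $\operatorname{Pic}^0_{\overline W}(\kappa')/\operatorname{Pic}^0_{\overline W}(\kappa)$ is uniquely divisible. Hence
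$$\operatorname{Kum}_m(W)=\operatorname{Kum}_m(W_{\kappa'}).\tag{3}$$

Write $K=k(a)$, where $a=(1:a_1:\dots:a_N)$, and let $b$ be a second, independent generic point of $\check{\mathbb P}$. Let $L\subset k(a,b)$ be the field of definition of the line joining $a$ and $b$. Take algebraic closures inside $\overline{k(a,b)}$.

**Lemma 3.2.** $\overline L\cap\overline{k(a)}(b)=L$.

*Proof.* We have $k(a,b)=L(a_1,b_1)$, with $a_1,b_1$ algebraically independent over $L$. So the interchange of $a$ and $b$ extends to an automorphism of $\overline{k(a,b)}$ that fixes $\overline L$ pointwise. An element of the intersection therefore also lies in $\overline{k(b)}(a)$.

The fields $\overline{k(a)}$ and $\overline{k(b)}$ are linearly disjoint over $k$, so $\overline{k(a)}(b)\cap\overline{k(b)}(a)=k(a,b)$. Finally, $L$ is algebraically closed in $k(a,b)$. ∎

**Proposition 3.3.** *For every prime $m$, the map $\operatorname{Kum}_m(U)\to\operatorname{Kum}_m(U_H)$ is bijective.*

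*Proof.* For $m\neq p$ this is Lemma 3.1. Let $m=p$.

At the generic point, the tangent plane of $U_H$ is the generic plane in the tangent space of $U$. So a nonzero rational 1-form or 2-form on $U$ has nonzero restriction to $U_H$. This proves injectivity.

For surjectivity, let $\omega=df/f$ be regular on $U_H$.

*Step 1: restriction to a curve.* The smooth geometrically irreducible curve $C=U\cap H_a\cap H_b$ is defined over $L$. The form $\omega|_C$ is defined over $\overline{k(a)}(b)$. It is regular and logarithmic, so by (3) it is also defined over $\overline L$. Apply Lemma 3.2 to its coordinates in an $L$-basis of $H^0(C,\Omega^1_{C/L})$. We conclude that $\omega|_C$ is defined over $L$.

*Step 2: descent to the tangent bundle.* Write $\mathbb T(-)$ for the tangent bundle minus its zero section, and put $E=k(\mathbb TU)$. A point $(x,v)\in\mathbb TU$ determines a line in $\mathbb P$. Let $I\to\mathbb TU$ be the projective bundle of hyperplanes containing that line.

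The function fields of $I$ and $I\times_{\mathbb TU}I$ are $E(a)$ and $E(a,b)$. The field $E(a)$ is algebraically closed in $E(a,b)$, and $E(a)\cap E(b)=E$. The generic fibre of $I\to\check{\mathbb P}$ is $\mathbb T(U\cap H_a)$. The generic fibre of $I\times_{\mathbb TU}I\to\check{\mathbb P}\times\check{\mathbb P}$ is $\mathbb TC\otimes_Lk(a,b)$.

View $\omega$ as a function $\varphi$ on $\mathbb TU_H$, so that
$$\varphi\in\overline K\otimes_KE(a)\subset\overline K\otimes_KE(a,b).$$
Both rings are fields. In the larger one, $\varphi$ is the function on $\mathbb TC$ given by $\omega|_C$. By Step 1 it lies in $L(\mathbb TC)$, which is the subfield of $E(a,b)$ generated by $E$ and $L$.

Thus $\varphi$ lies in $E(a,b)$ and is fixed by the interchange of $a$ and $b$. It is algebraic over $E(a)$, so it lies in $E(a)$. By symmetry it lies in $E(b)$. Hence $\varphi\in E$.

*Step 3: linearity.* Now $\varphi\in k(U)(v_1,v_2,v_3)$, where the $v_i$ are fibre coordinates, and $\varphi$ is linear on the generic plane through the origin. If $\varphi\ne0$, it is therefore a quotient $P/Q$ of coprime homogeneous polynomials with $\deg P=\deg Q+1$. They have finitely many common zeros in $\mathbb P^2$, so they remain coprime on the generic plane. Hence $Q$ is constant. So $\varphi$ is a rational 1-form $\eta$ on $U$ with $\eta|_{U_H}=\omega$.

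*Step 4: $\eta$ is logarithmic.* The exterior derivative and the Cartier operator commute with restriction. By the injectivity noted at the start, $\eta$ is closed and fixed by the Cartier operator. By (R5), $\eta=dg/g$ for some $g\in k(U)^\times$.

Then $g|_{U_H}/f$ is a $p$-th power, so $p$ divides $\operatorname{div}(g)|_{U_H}$. By (R2), distinct prime divisors of $U$ restrict to distinct prime divisors of $U_H$. So $p$ divides $\operatorname{div}g$, and $g$ is the required preimage. ∎

**Theorem 3.4.** *The map $\mathcal O(U_{\overline K})^\times\to\mathcal O(U_H)^\times$ is bijective. The map $\operatorname{Pic}U_{\overline K}\to\operatorname{Pic}U_H$ is injective with torsion-free cokernel.*

*Proof.* Let $G$ be the kernel on Picard groups. We first show that $G$ is finitely generated. Choose a smooth projective compactification $\widetilde S$ of $U_H$ that maps to $Y$. The group $\operatorname{NS}(Y)$ and the kernel of $\operatorname{Pic}\widetilde S\to\operatorname{Pic}U_H$ are finitely generated. So it suffices to show that $A_{\overline K}\to\operatorname{Pic}\widetilde S$ has finite kernel. This kernel is a closed subgroup of an abelian variety. It has no $\ell$-torsion, because
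$$H^1(Y,\mu_\ell)\to H^1(U,\mu_\ell)\to H^1(U_H,\mu_\ell)$$
is injective. Hence it is finite.

Let $\Lambda\to\Lambda_H$ be the restriction map on the lattices of units modulo constants. Apply the snake lemma to (1), using (3) and Proposition 3.3. For every prime $m$ we obtain:

* $\Lambda/m\to\Lambda_H/m$ is injective, with cokernel isomorphic to $G[m]$;
* $(\operatorname{Pic}U)[m]\to(\operatorname{Pic}U_H)[m]$ is surjective.

In particular $\Lambda\to\Lambda_H$ is injective with free cokernel.

Let $D\in G$. Since $H^2(U,\mu_\ell)\to H^2(U_H,\mu_\ell)$ is injective, $D=\ell D'$ for some $D'$. The class $D'|_{U_H}$ is $\ell$-torsion. After changing $D'$ by an $\ell$-torsion class, we may therefore assume $D'\in G$.

So $G$ is finitely generated and $\ell$-divisible. It is therefore finite, with $G[\ell]=0$. The first bullet with $m=\ell$ gives $\Lambda=\Lambda_H$. The same bullet then gives $G[m]=0$ for all $m$, so $G=0$.

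Finally, suppose $mM=D|_{U_H}$, with $m$ prime, $M\in\operatorname{Pic}U_H$ and $D\in\operatorname{Pic}U_{\overline K}$. Since $\operatorname{Pic}U_{\overline K}/\operatorname{Pic}U$ is divisible, we may change $M$ by a restricted class and assume $D\in\operatorname{Pic}U$.

Choose a dense open $U'\subset U$ on which $D$ is trivial. Then $M|_{U'_H}$ is $m$-torsion, so it comes from $\operatorname{Pic}U'$, by the second bullet applied to $U'$. Thus, modulo $\operatorname{Pic}U$, the class $M$ is supported on $U_H\smallsetminus U'_H$. By (R2), each integral curve in this set is the restriction of a prime divisor of $U$. So $M$ is a restricted class. ∎

## 4. The rank

In this section the coefficients are $\overline{\mathbb Q}_\ell$.

**Lemma 4.1.** *Let $\phi:Y\to\mathbb P^n$ be a morphism that is birational onto its image. Then*
$$R\phi_*\overline{\mathbb Q}_\ell=\mathcal J\oplus\mathcal B,$$
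*where $\mathcal J[3]$ is the intersection complex of $\phi(Y)$ and $\mathcal H^i\mathcal B=0$ for $i\le1$. The complex $\mathcal B$ vanishes on every open subset of $\phi(Y)$ over which $\phi$ is an isomorphism.*

*For every hyperplane $H'$, over any algebraically closed extension of $k$, the map $H^1(Y)\to H^1(\phi^{-1}H')$ is bijective.*

*Proof.* Decompose $R\phi_*\overline{\mathbb Q}_\ell[3]$ by (R3). The only summand with three-dimensional support is $\mathcal J[3]$, and it accounts for the whole complex wherever $\phi$ is an isomorphism.

Consider a summand $\mathcal Q[-i]$, with $\mathcal Q$ simple perverse and with support $\Sigma$ of dimension $s<3$. By duality there is a summand with the same support and the opposite shift. So the general fibre over $\Sigma$ has nonzero cohomology in degree $3-s+|i|$. That fibre has dimension at most $2-s$, whence $|i|\le1-s$. The summand therefore contributes to $R\phi_*\overline{\mathbb Q}_\ell$ only in degrees at least $3-s+i\ge2$.

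The map on $H^1$ is now $H^1(\mathbb P^n,\mathcal J)\to H^1(H',\mathcal J)$. It is bijective because $H^i_c(\mathbb P^n\smallsetminus H',\mathcal J)=0$ for $i<3$. ∎

From now on $\mathcal J$ and $\mathcal B$ refer to $\phi=\pi$. Let $\Gamma=\operatorname{Aut}(\overline K/K)$.

**Lemma 4.2.** *The $\Gamma$-module $H^2(H,\mathcal J)$ has at most one nontrivial irreducible constituent, counted with multiplicity. For every hyperplane $H_0$ over $k$, the specialization map $H^2(H_0,\mathcal J)\to H^2(H,\mathcal J)$ is injective.*

*Proof.* For a complex $\mathcal F$, let $\nu(\mathcal F)$ be the total number of nonconstant simple constituents of its perverse cohomology sheaves. Projective space is simply connected, so $\nu(\mathcal F)=0$ exactly when $\mathcal F$ is constant.

By (R3), $\mathcal R(\mathcal J[3])=\bigoplus_j\mathcal P_j[n_j]$ with each $\mathcal P_j$ simple perverse. By (R4),
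$$\sum_j\nu(\check{\mathcal R}\mathcal P_j)=\nu(\mathcal J[3])\le1,$$
and $\check{\mathcal R}\mathcal P_j$ is nonconstant whenever $\mathcal P_j$ is. So at most one of the $\mathcal P_j$ is nonconstant. Call it $\mathcal P$, with $\mathcal P=0$ if there is none. Since $\mathcal R(\mathcal J[3])$ is self-dual, $\mathcal P$ occurs with shift zero.

The groups in the statement are stalks of the sheaf $\mathcal H^{-N}\mathcal R(\mathcal J[3])$. This is the direct sum of a constant sheaf and $\mathcal H^{-N}\mathcal P$. If $\mathcal P$ does not have full support, then $\mathcal H^{-N}\mathcal P=0$. Otherwise $\mathcal H^{-N}\mathcal P=j_*\mathcal V$, for an irreducible lisse sheaf $\mathcal V$ on a dense open set with inclusion $j$. The stalks of $j_*\mathcal V$ are spaces of local invariants, so they inject into the generic stalk. Both assertions follow. ∎

Let $\mathcal Y\subset Y\times\check{\mathbb P}$ be the universal hyperplane section. It is a projective bundle over $Y$, hence smooth, and $Y_H$ is its geometric generic fibre over $\check{\mathbb P}$. Put $\mathsf H=H^2(Y_H)$. Even when $Y_H$ is singular, the following hold.

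* Cup product on $\mathsf H$ is nondegenerate. This follows from Verdier duality for $\mathcal Y\to\check{\mathbb P}$ over an open set where the direct images are lisse.
* By (R3) and the projective bundle formula, $\mathsf H$ is a semisimple $\Gamma$-module, and $\mathsf H^\Gamma$ is the image of $H^2(Y)$.
* The model of $Y_H$ over the separable closure $K^s$ is regular, and has the same cohomology as $Y_H$.

Let $\mathsf N\subset\mathsf H$ be the span of the Chern classes of line bundles. By the Kummer sequence, $\mathsf N=\operatorname{NS}(Y_H)\otimes\overline{\mathbb Q}_\ell$.

**Theorem 4.3.** *If $\mathsf H\ne\mathsf N+\mathsf H^\Gamma$, then $\operatorname{Pic}U_{\overline K}\to\operatorname{Pic}U_H$ is an isomorphism.*

*Proof.* By Theorem 3.4, it suffices to show that the cokernel is torsion.

Let $\mathsf E=\ker(\mathsf H\to H^2(U_H))$. By purity on the regular model, $\mathsf E$ is spanned by the classes of the boundary curves, which are Cartier divisors there. So $\mathsf E\subset\mathsf N$.

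We have $\mathsf H=H^2(H,\mathcal J)\oplus H^2(H,\mathcal B)$. The second summand lies in $\mathsf E$, since $\mathcal B|_U=0$. By Lemma 4.2, $\mathsf H/\mathsf E$ has at most one nontrivial constituent.

By semisimplicity, the nonzero module $\mathsf H/(\mathsf N+\mathsf H^\Gamma)$ has no trivial constituent. So the nontrivial constituent of $\mathsf H/\mathsf E$ occurs in $\mathsf H/\mathsf N$. Therefore $\Gamma$ acts trivially on $\mathsf N/\mathsf E$.

Take a class in $\operatorname{Pic}U_H$. A positive multiple of it is defined over $K^s$. This multiple extends to a line bundle $M$ on $Y_H$, defined over a finite Galois extension of $K$ of some degree $e$. Let $M'=\sum_\sigma\sigma M$ be its norm, a line bundle over $K$.

The restriction $M'|_{U_H}$ comes from $\operatorname{Pic}U$. Indeed, it extends to the projective bundle $\mathcal Y|_U\to U$, whose Picard group is generated by $\operatorname{Pic}U$ and $\mathcal O_{\check{\mathbb P}}(1)$.

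Since $\Gamma$ acts trivially on $\mathsf N/\mathsf E$, we have $c_1(eM-M')\in\mathsf E$. So a positive multiple of $eM-M'$ is the sum of a boundary divisor and an element of $\operatorname{Pic}^0(Y_H)$.

It remains to see that $A_{\overline K}\to\operatorname{Pic}^0(Y_H)_{\rm red}$ has torsion cokernel. By Lemma 4.1, it is an isomorphism on rational $\ell$-adic Tate modules. Its cokernel is thus a connected commutative algebraic group with zero Tate module, hence unipotent. If $p>0$, it is killed by a power of $p$. If $p=0$, then $Y_H$ is smooth, so the cokernel is also an abelian variety and is zero. ∎

Over $\mathbb C$, the hypothesis of Theorem 4.3 holds whenever $h^{2,0}(Y_H)>h^{2,0}(Y)$. Thus Moishezon's criterion extends to all smooth quasi-projective threefolds. The next proposition replaces Hodge theory in arbitrary characteristic.

**Proposition 4.4.** *Let $H_0$ be a hyperplane over $k$ not containing $U$. Suppose $Y_0=\pi^{-1}(H_0)$ is a union of closed subsets $Y_1,Y_2$ such that*

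1. *every fibre of $\pi$ over a closed point of $H_0$ lies in $Y_1$ or in $Y_2$;*
2. *$H^1(Y_1)\oplus H^1(Y_2)\to H^1(Y_1\cap Y_2)$ is not surjective.*

*Then $\mathsf H\ne\mathsf N+\mathsf H^\Gamma$.*

*Proof.* By Mayer–Vietoris, there is a nonzero $\delta\in H^2(Y_0)$ that restricts to zero on $Y_1$ and on $Y_2$. Let $R\subset\overline K$ be a strict henselization of $\check{\mathbb P}$ at $[H_0]$. Let $\delta'$ be the image of $\delta$ under the specialization map
$$H^2(Y_0)\cong H^2(\mathcal Y_R)\to\mathsf H .$$
Since cup product is nondegenerate, it suffices to show that $\delta'$ is nonzero and orthogonal to $\mathsf N+\mathsf H^\Gamma$.

*The class $\delta'$ is nonzero.* By Lemma 4.1,
$$H^2(Y_0)=H^2(H_0,\mathcal J)\oplus H^0(H_0,\mathcal H^2\mathcal B).$$
The germ of the second component of $\delta$ at a closed point $y$ is a component of $\delta|_{\pi^{-1}(y)}$. This is zero by hypothesis 1. So $\delta\in H^2(H_0,\mathcal J)$, and Lemma 4.2 gives $\delta'\ne0$.

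*It is orthogonal to $\mathsf H^\Gamma$.* Let $\gamma\in H^2(Y)$. The class $\delta\cup\gamma|_{Y_0}\in H^4(Y_0)$ vanishes on every irreducible component of the surface $Y_0$, so it is zero. Specialization respects products, so $\delta'\cup\gamma|_{Y_H}=0$.

*It is orthogonal to $\mathsf N$.* The space $\mathsf N$ is spanned by classes of effective Cartier divisors $C\subset Y_H$. So it suffices to show that $\delta'|_C=0$ for each such $C$.

Choose a strictly henselian discrete valuation ring $R'\subset\overline K$ that dominates $R$ and over whose fraction field $C$ is defined. Let $\mathcal C\subset\mathcal Y_{R'}$ be the closure of $C$. Its special fibre $C_0$ is a curve, and each of its components maps into $Y_1$ or $Y_2$. So $\delta$ pulls back to zero in the top cohomology group $H^2(C_0)$. By proper base change, $H^2(\mathcal C)=H^2(C_0)$. Hence $\delta'|_C=0$. ∎

## 5. Hyperplanes defined over $k$

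**Proposition 5.1.** *If restriction from $U_{\overline K}$ to $U_H$ is bijective on units and on Picard groups, then the same holds for the very general hyperplane, in the sense of §1.2.*

*Proof.* First let $k$ be uncountable. Choose a countable algebraically closed subfield $k_0$ over which $U$ is defined. Let $H'\in\check{\mathbb P}(k)$ lie on no proper subvariety defined over $k_0$. Comparing transcendence degrees gives a $k_0$-isomorphism $k\cong\overline K$ that carries the coordinates of $H'$ to those of $H$. It identifies the pairs of schemes $(U,U\cap H')$ and $(U_{\overline K},U_H)$, which proves the assertion for $H'$.

Now let $k\not\cong\overline{\mathbb F}_p$. Let $\widetilde S$ be as in the proof of Theorem 3.4, with boundary curves $E_i$. Let $D_j$ be the boundary divisors of $U$ in $Y$. By (2), the hypothesis is equivalent to the exactness of
$$0\to\bigoplus\mathbb ZD_j\to\operatorname{Pic}Y_{\overline K}\oplus\bigoplus\mathbb ZE_i\to\operatorname{Pic}\widetilde S\to0.\tag{4}$$

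Spread these data out to a smooth projective family $\widetilde S_t$ over a variety $B$ that is dominant and generically finite over $\check{\mathbb P}$. We are free to shrink $B$ and to replace it by finite covers. Each $t\in B(k)$ gives a complex analogous to (4), and specialization maps (4) to it.

These complexes have the subcomplexes $[A\to\operatorname{Pic}^0]$. The quotient complexes are obtained by replacing $\operatorname{Pic}$ with $\operatorname{NS}$. It suffices to find $t$ for which specialization is a quasi-isomorphism on both the subcomplex and the quotient.

By (4), $A(\overline K)\to\operatorname{Pic}^0\widetilde S$ has finitely generated kernel and cokernel. So it is surjective, and its kernel is a finite subgroup of $A(k)$. After shrinking $B$, the map $A(k)\to\operatorname{Pic}^0\widetilde S_t$ is surjective with the same kernel for every $t$. This handles the subcomplex.

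It remains to arrange $\operatorname{NS}\widetilde S\cong\operatorname{NS}\widetilde S_t$. The relative scheme $\operatorname{Pic}^\tau$ of numerically trivial classes is of finite type. So we may assume that the geometric connected components of its generic fibre correspond bijectively to those of every fibre. Specialization is then bijective on the torsion of $\operatorname{NS}$.

Put $\operatorname{Num}=\operatorname{NS}/\text{torsion}$. If $p>0$, choose line bundles $M$ on the family that represent the finitely many nonzero elements of $\operatorname{Num}(\widetilde S)/p$. Each subscheme $[p]^{-1}(M+\operatorname{Pic}^\tau)$ of the relative Picard scheme has a fixed Hilbert polynomial, so it is of finite type over $B$. Its generic fibre is empty. After shrinking $B$, all these subschemes are empty, and specialization is injective on $\operatorname{Num}/p$ for every $t$.

By (R6), the specialization map on $\operatorname{Num}$ is now injective with torsion-free cokernel, and for some $t\in B(k)$ the two ranks agree. This $t$ has the required property. Since $B$ could be shrunk arbitrarily, such hyperplanes are dense. ∎

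## 6. Proofs of the main theorems

### Proof of Theorem E

The subsystem of $V$ spanned by the products $F'x_i$, with $F'\in V'$, defines an immersion on $U$: it gives the graph of the map defined by $V'$, followed by a Segre embedding. Hence $V$ also defines an immersion $U\hookrightarrow\mathbb P=\mathbb P^N$. Its hyperplane sections are the surfaces $S\cap U$.

Let $Y$ be a resolution of the closure of $U$ in $X\times\mathbb P$, with projections $\rho:Y\to X$ and $\pi:Y\to\mathbb P$. By Theorems 3.4 and 4.3 and Proposition 5.1, it suffices to verify the hypotheses of Proposition 4.4.

Let $y_i$ be the linear form on $\mathbb P$ corresponding to $Fx_i$, and let $\Pi=\{y_0=\dots=y_n=0\}$. For a general linear form $\lambda=\sum\lambda_ix_i$, put
$$H_0=\Big\{\sum\lambda_iy_i=0\Big\},\qquad Y_1=\pi^{-1}(\Pi),\qquad Y_2=\rho^{-1}\{\lambda=0\}.$$
On $Y$ we have $y_ix_j=y_jx_i$, so $\pi^{-1}(H_0)=Y_1\cup Y_2$. Hypothesis 1 holds because $Y_1$ is a union of fibres of $\pi$.

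The section $F$ vanishes on $T$, and $T$ is not a fixed component of $V$. So the strict transform of $T$ lies in $Y_1$. Let $\widetilde T$ be a resolution of this strict transform. As $\lambda$ is general:

* $Y_1\cap Y_2$ has dimension at most one;
* $D=T\cap\{\lambda=0\}$ is an integral curve of geometric genus $g(T)$;
* $\rho$ and $\widetilde T\to T$ are isomorphisms over the generic point of $D$.

The normalization $\widetilde D$ therefore maps to $\widetilde T$, and maps birationally onto a component of $Y_1\cap Y_2$. The first cohomology of a proper curve surjects onto that of its normalization. So $H^1(Y_1\cap Y_2)\to H^1(\widetilde D)$ is surjective.

The map $H^1(Y_1)\to H^1(\widetilde D)$ factors through $H^1(\widetilde T)$. Lemma 4.1, applied to $\rho$, gives $H^1(Y_2)=H^1(Y)$. So the image of $H^1(Y_2)$ in $H^1(\widetilde D)$ also lies in the image of $H^1(\widetilde T)$. That image has dimension at most
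$$2q(T)<2g(T)=\dim H^1(\widetilde D).$$
This proves hypothesis 2. ∎

### Surfaces with $g>q$

**Lemma 6.1.** *We have $g(T)>q(T)$ in each of the following cases:*

1. *$T\subset\mathbb P^3$ is normal of degree $e\ge3$ and is not a cone;*
2. *$T$ is a general quadric section of a normal projective threefold $X$ with $\deg X>1$.*

*Proof.* Write $h^1=\dim H^1(-,\mathbb Z/\ell)$. For any smooth dense open $T^\circ\subset T$ we have $2q(T)\le h^1(\widetilde T)\le h^1(T^\circ)$.

(1) Here $g(T)=\binom{e-1}2>0$. If $T$ is smooth, then $q(T)=0$. Otherwise let $x$ be a singular point. Since $T$ is not a cone, projection from $x$ maps $T$ dominantly to $\mathbb P^2$.

Let $D$ be the geometric generic plane section through $x$, and let $\widetilde D$ be the normalization of $D_{\rm red}$. By (R2), $D$ is irreducible, and so is its preimage in every connected étale cover of $T_{\rm sm}$. Hence $H^1(\widetilde T,\mathbb Z/\ell)\to H^1(\widetilde D,\mathbb Z/\ell)$ is injective, and $q(T)\le g(\widetilde D)$. But $D$ is a plane curve of degree $e$ that is singular at $x$, so $g(\widetilde D)<\binom{e-1}2$.

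(2) Let $T_1$ be a general hyperplane section of $X$, let $D_1$ be a general hyperplane section of $T_1$, and put $D_2=T\cap T_1$. Both curves are smooth and lie in $T_1\cap X_{\rm sm}$, and $D_2\sim2D_1$. Adjunction gives
$$g(T)=g(D_2)=2g(D_1)+\deg X-1>g(D_1).$$
By Lemma 3.1,
$$2q(T)\le h^1(T\cap X_{\rm sm})=h^1(X_{\rm sm})=h^1(T_1\cap X_{\rm sm})\le 2g(D_1).\qquad∎$$

### Proof of Theorem C

Apply Theorem E to $V=H^0(\mathcal I_Z(d))$. Then $V'=H^0(\mathcal I_Z(d-1))$ and $\operatorname{Bs}V\subset\operatorname{Bs}V'$. The set $X\smallsetminus U$ has dimension at most one. So $\operatorname{Pic}U=\operatorname{Cl}X$, and all units on $U$ are constant.

The Cartier divisor $S$ on the normal variety $X$ has no embedded points, and $S\cap U$ is a dense integral open subset. So $S$ is integral. The curves of $X\smallsetminus U$ that lie on a general $S$ are exactly the $W_i$. Hence the curves in $S^\nu\smallsetminus(S\cap U)$ are the $C_j$. By Theorem E, the localization sequence for $S\cap U\subset S^\nu$ is the stated exact sequence.

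Under the smoothness hypothesis, both $X$ and the general $S$ are smooth at the generic point of each $W_i$. So $S$ is regular in codimension one, and the $C_j$ correspond bijectively to the $W_i$. The restriction map $\operatorname{Cl}X\to\operatorname{Cl}S=\operatorname{Cl}S^\nu$ is defined and splits the sequence.

It remains to check the sufficient conditions for $(*)$. If $\deg X>1$, either condition gives a nonzero section of $\mathcal I_Z(d-3)$. Multiply it by a general quadric and use Lemma 6.1(2). If $X=\mathbb P^3$, multiply a nonzero section of $\mathcal I_Z(d-4)$ by a smooth cubic and use Lemma 6.1(1). ∎

### Proof of Theorem A

Let $T$ be the given normal surface that is not a cone. It is integral and $|\mathcal I_Z(d-1)|$ has another member, so this system has no fixed component. Lemma 6.1(1) gives $(*)$.

Each base curve of $|\mathcal I_Z(d)|$ lies on $T$, and the union of $T$ with a general plane is smooth at a general point of that curve. So Theorem C gives the class group. A surface in $\mathbb P^3$ that is regular in codimension one is normal. ∎

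### Proof of Theorem B

Put $V'=H^0(\mathcal I_Z(d-1))$. In both parts $V'$ generates $\mathcal I_Z(d-1)$. So $\dim V'\ge2$, and the base curves of $|\mathcal I_Z(d)|$ are the $W_i$.

The general member of $|V'|$ is smooth outside $Z$. In part 1 this is Bertini's theorem in characteristic zero. In part 2 it holds because $V'$ defines an immersion outside $Z$. Since $Z$ is superficial, the general member is also smooth at a general point of each $W_i$. It is therefore normal, and the same argument applies in degree $d$.

So the class group has the stated form, by Theorem A, as soon as the general member of $|V'|$ is not a cone.

*Part 2.* Let $V'_x\subset V'$ be the subspace of forms of multiplicity at least $d-1$ at $x$. For all but finitely many $x$, some $F_0\in H^0(\mathcal I_Z(d-2))$ has multiplicity at most 1 at $x$. Since $d-1>2$, the four-dimensional space $F_0\cdot H^0(\mathcal O(1))$ then meets $V'_x$ only in $0$. So $V'_x$ has codimension at least 4.

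For the remaining points $x$, the subspace $V'_x$ is still proper. Indeed, it does not contain $F_0\lambda$ when $F_0\neq0$ and $\lambda$ is a linear form with $\lambda(x)\ne0$. Hence $\bigcup_xV'_x$ is not dense in $V'$, and the general member is not a cone.

*Part 1, sufficiency.* Suppose the general $F\in V'$ defines a cone. Its vertex $x=x(F)$ is its unique singular point, and so depends rationally on $F$. It satisfies $\partial_xF=0$, where $\partial_x$ is the derivative in the direction $x$.

Differentiating this identity in the direction of any $G\in V'$ gives $\partial_xG+\partial_{\dot x}F=0$. Applying $\partial_x$ gives $\partial_x^2G=0$. So every $G\in V'$ has multiplicity at least $d-2\ge2$ at $x$.

Thus $x(F)$ is one of the finitely many points where $Z$ has embedding dimension 3. It is therefore independent of $F$. All forms in $V'$ then have multiplicity at least $d-1$ at $x$, and $\mathcal I_Z\subset\mathfrak m_x^{d-1}$.

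*Part 1, necessity.* Suppose $\mathcal I_Z\subset\mathfrak m_x^{d-1}$, with $x=(0:0:0:1)$. Then $V'\subset k[x_0,x_1,x_2]$. On the chart $x_3=1$, the ideal of $Z$ is the homogeneous ideal $J=(V')$. So the general $S$ has equation
$$x_3F+G=0,\qquad F\in V',\quad G\in J_d,$$
with $F$ and $G$ general. The plane curve $\Delta=\{F=0\}$ is smooth, because the cone over it is normal. It has positive genus.

Projection from $x$ identifies $S\smallsetminus\{F=0\}$ with $\mathbb P^2\smallsetminus\Delta$, which has only constant units. So the lines of $S$ over the points of $\{F=G=0\}\subset\mathbb P^2$ are linearly independent in $\operatorname{Cl}S$.

Among these points are the $r$ base points of $V'$, which give the $W_i$. Away from them, $J_d$ embeds $\Delta$ as a curve of positive genus, hence of degree at least 3. So there are at least three further points, and $\operatorname{rank}\operatorname{Cl}S\ge r+3$. ∎

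**Example 6.2.** Let $Z\subset\mathbb P^3_{\mathbb C}$ be defined by $\big((x,y)^2+(zw)\big)^2$. It is nonreduced and supported at two points. The sheaf $\mathcal I_Z(4)$ is globally generated, and $\mathcal I_Z$ lies in no $\mathfrak m_P^4$. By Theorem B, the very general quintic through $Z$ is normal with class group $\mathbb Z\cdot\mathcal O(1)$.

This case is not covered by [BN1]. A monomial $x^iy^jz^sw^t$ vanishes on $Z$ exactly when $i+j+2s\ge4$ and $i+j+2t\ge4$. So $H^0(\mathcal I_Z(3))=0$, and [BN1, Theorem 1.1] does not apply.

Every quartic through $Z$ has the form $c(zw)^2+f_2(x,y)zw+f_4(x,y)$. If it is normal, then $c\ne0$ and $f_2^2-4cf_4$ has distinct roots. It then dominates the elliptic curve $cu^2+f_2u+f_4=0$ in $\mathbb P(1,1,2)$, so its class group is not finitely generated. Hence [BN1, Theorem 4.5] does not apply either.
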